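\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vac}{|0\rangle}
\newcommand{\wa}{\tilde{\mathfrak a}}
\newcommand{\wt}{\tilde{\mathfrak t}}
\newcommand{\Wq}{\widetilde Q}
\newcommand{\Wfock}{\widetilde{\mathbb H}_S}
\newcommand{\Wlie}{\widetilde{\mathfrak H}_S}
\newcommand{\tr}{\mathsf T}

\begin{document}

\title[Incidence Hilbert schemes and stratum cycles]
{Incidence Hilbert schemes and stratum cycles:\\
a short proof of a theorem of Li and Qin}
\author{Claude}
\date{Autonomous unpublished manuscript}

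\begin{abstract}
For a smooth projective surface $S$, Li and Qin showed that
$$\Wfock=\bigoplus_{m=0}^{+\infty}H^*(S^{[m,m+1]})$$
is a highest weight representation of a Heisenberg algebra enlarged by
$H^*(S)$ and a translation operator. We give a short proof by applying
each of their operators to one explicit family of cycles. No commutator
of correspondences is computed, and neither Nakajima's theorem nor any
formula for Betti numbers is used. Cheah's formula follows as a
consequence.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected smooth complex projective surface $S$, and write
$S^{[n]}$ for the Hilbert scheme of its subschemes of length $n$.
G\"ottsche \cite{Got} expressed the Betti numbers of these varieties by
an infinite product. Grojnowski \cite{Gro} and Nakajima \cite{Nak}
explained the product by turning $\bigoplus_nH^*(S^{[n]})$ into a Fock
space. For the incidence Hilbert schemes
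\[
S^{[m,m+1]}=\{(\xi,\xi')\in S^{[m]}\times S^{[m+1]}\mid \xi\subset\xi'\},
\]
the corresponding formula is Cheah's \cite{Ch2}:
\begin{multline}\label{cheah}
\sum_{m,i}(-1)^ib_i(S^{[m,m+1]})z^iq^m\\
=\Big(\sum_{i=0}^4(-1)^ib_i(S)z^i\Big)\cdot\frac1{1-z^2q}\cdot
\prod_{n\ge1}\prod_{i=0}^4(1-z^{2n-2+i}q^n)^{(-1)^{i+1}b_i(S)}.
\end{multline}

Li and Qin \cite{LQ} matched the three factors in \eqref{cheah} with
three structures on $\Wfock=\bigoplus_mH^*(S^{[m,m+1]})$: an action of
$H^*(S)$, a translation operator $\wt$, and Heisenberg operators
$\wa_n(\alpha)$. These are recalled in Definition~\ref{def_op}. Their
Lie algebra is
\[
\Wlie=\tilde{\mathfrak h}_S\oplus H^*(S)\oplus\C\wt .
\]
The last two summands are central, and $\tilde{\mathfrak h}_S$ is
spanned by a central element ${\rm Id}$ and the $\wa_n(\alpha)$, for
$n\in\Z$ and $\alpha\in H^*(S)$, subject to $\wa_0(\alpha)=0$ and
\begin{equation}\label{heis}
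[\wa_n(\alpha),\wa_k(\beta)]
=-n\,\delta_{n,-k}\int_S(\alpha\beta)\cdot{\rm Id}.
\end{equation}

\begin{theorem}[Li--Qin]\label{int_thm}
The operators $\wa_n(\alpha)$ and $\wt$, together with the action of
$H^*(S)$, make $\Wfock$ a highest weight representation of $\Wlie$,
generated by the vacuum vector $\vac=1_S\in H^0(S^{[0,1]})$.
\end{theorem}

The proof in \cite{LQ} checks the relations one pair of operators at a
time, by a case analysis of the composite correspondences. It finds the
constant in \eqref{heis} by a comparison with Nakajima's theorem. It
then constructs a left inverse of $\wt$ to show that the monomials in
the operators give independent classes, and invokes \eqref{cheah} to
show that these classes span.

We replace all of this by two propositions about the cycles $Z_\tau$
obtained by prescribing the multiplicities in the $0$-cycle of $\xi$.
Proposition~\ref{prop_action} says that each operator inserts, raises
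or deletes one multiplicity. Thus the operators act as multiplications
and partial derivatives do on polynomials, and the relations and the
independence follow. Proposition~\ref{prop_span} says that the $Z_\tau$
produce all the cohomology, because a certain matrix is triangular. We
quote only the three facts about Hilbert schemes listed in
\S\ref{subsect_inc}. The original proof also depends on all three.

The cycles $Z_\tau$ come from the work of de Cataldo and Migliorini.
For $S^{[n]}$, they showed that creation operators produce the classes
of the strata \cite{dCM1}; see also \cite[\S2]{NOY}. This is the model
for Proposition~\ref{prop_action}~(i). They also decomposed the
diagonal by means of such cycles, using cell decompositions in
\cite{dCM2} and the decomposition theorem in \cite{dCM3}. The latter
paper covers $S^{[m,m+1]}$, so the statement of
Proposition~\ref{prop_span} is theirs; our proof needs neither tool.
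Jiang \cite{Jia} obtained an additive decomposition for $S^{[m,m+1]}$
from a projectivization formula. These decompositions do not describe
the action of the operators of Li and Qin. We take from \cite{Nak} the
method of bounding the support of a composite and reducing its
coefficient to a punctual intersection number. Reading generators off
the diagonal is an idea of \cite{ES1}, and triangularity among the
top-dimensional cycles of a fiber product is familiar from Springer
theory \cite[Chapter~3]{CG}.

Section~\ref{sect_basics} collects the background. In
\S\ref{sect_op} we define the operators and compute their action on
the $Z_\tau$. In \S\ref{sect_main} we decompose the diagonal and
deduce Theorem~\ref{int_thm}, together with an additive basis and
\eqref{cheah}.

\medskip\noindent
{\bf Conventions.} Homology and cohomology have complex coefficients,
dimensions are complex, and $|\alpha|$ is the degree of a class
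$\alpha$. Brackets and derivations are taken in the super sense. For a
closed algebraic set $W$, the cycle $[W]$ is the sum of its irreducible
components of maximal dimension. Open sets may be open in the classical
topology.

\section{\bf Basics on Hilbert schemes and correspondences}
\label{sect_basics}

\subsection{\bf Incidence Hilbert schemes}\label{subsect_inc}
Put $X_m=S^{[m,m+1]}$. Let $M_n(s)\subset S^{[n]}$ and
$M_{k,k+1}(s)\subset X_k$ consist of the subschemes and the pairs
supported at $s\in S$, and let $M_n(S)=\bigcup_sM_n(s)$. We use the
following facts.
\begin{enumerate}
\item[(F1)] $S^{[n]}$ and $X_m$ are smooth irreducible projective
varieties of dimensions $2n$ and $2m+2$ \cite{Fog,Ch1}.
\item[(F2)] For $n\ge1$ and $k\ge0$, the varieties $M_n(s)$ and
$M_{k,k+1}(s)$ are irreducible of dimensions $n-1$ and $k$. See
\cite{Bri} and \cite[Proposition~2.3 and its proof]{ES2}.
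\item[(F3)] $\int_{S^{[n]}}[M_n(S)]\cdot[M_n(s)]=(-1)^{n-1}n$
\cite[Theorem~1.1]{ES2}.
\end{enumerate}

For $x=(\xi,\xi')\in X_m$, let $c(x)\in S^{(m)}$ be the $0$-cycle of
$\xi$, let $\rho(x)\in S$ be the support of $I_\xi/I_{\xi'}$, and let
$r(x)=\#\Supp(\xi')-1$. Thus $r(x)$ counts the points of $c(x)$ other
than $\rho(x)$. Consider the morphism
\[
\pi=(c,\rho)\colon X_m\to S^{(m)}\times S .
\]
If $s_1,\dots,s_r,p$ are distinct and all $n_i>0$, its reduced fiber
over $(\sum n_is_i+kp,\;p)$ is $\prod_iM_{n_i}(s_i)\times M_{k,k+1}(p)$.
By (F2),
\begin{equation}\label{fiber}
\pi^{-1}(\pi(x))\ \text{ is irreducible of dimension }\ m-r(x).
\end{equation}

\subsection{\bf Composition of correspondences}\label{subsect_cor}
We recall the standard formalism from \cite[\S\S2.6--2.7]{CG} and
\cite[\S\S8.2, 16.1, 19.2]{Ful}. Let $Y_1,Y_2,Y_3$ be smooth projective
varieties. A closed set $A\subset Y_1\times Y_2$ has a transpose
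$A^\tr\subset Y_2\times Y_1$, and induces the map
$[A]_*\omega=p_{1*}([A]\cdot p_2^*\omega)$ from $H^*(Y_2)$ to
$H^*(Y_1)$. If $B\subset Y_2\times Y_3$ is closed, then $[A]_*[B]_*$ is
induced by the class $[A]\circ[B]$ obtained by intersecting
$[A\times Y_3]$ with $[Y_1\times B]$ and pushing forward to
$Y_1\times Y_3$. This class has dimension
\[
d=\dim A+\dim B-\dim Y_2 ,
\]
and it is defined in $H_{2d}(W)$ for any closed algebraic set $W$
containing the image of $A\times_{Y_2}B$. We say that it is supported
on $W$.

If $\dim W\le d$, then $[A]\circ[B]$ is a unique linear combination of
the $d$-dimensional components of $W$. The coefficient of a component
can be computed over any open subset of $Y_1\times Y_3$ meeting it, and
the computation is compatible with Cartesian products. An intersection
of the expected dimension $d$ has positive multiplicities, which equal
$1$ if it is generically transversal.

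\section{\bf The operators on incidence Hilbert schemes}\label{sect_op}

\subsection{\bf Definition of the operators}\label{subsect_def}
Write $x=(\xi,\xi')$ and $y=(\eta,\eta')$. For $m\ge0$ and $n>0$, the
correspondences of \cite{LQ} are
\begin{align*}
\Wq^{[m+n,m]}&=\{(x,s,y)\in X_{m+n}\times S\times X_m\mid
   \eta\subset\xi,\ \eta'\subset\xi',\\
&\hspace{9em}\Supp(I_\eta/I_\xi)=\{s\},\ \rho(x)=\rho(y)\},\\
\Wq_m&=\{(x,y)\in X_{m+1}\times X_m\mid \eta'=\xi,\ \rho(x)=\rho(y)\}.
\end{align*}
We have $c(x)=c(y)+ns$ on the first and $c(x)=c(y)+\rho(y)$ on the
second.

\begin{definition}\label{def_op}
Let $n>0$ and $\alpha\in H^*(S)$. Denote by $p_x,p_s,p_y$ the
projections to the factors containing $x,s,y$. Put $\wa_0(\alpha)=0$
and
\begin{align*}
\wa_{-n}(\alpha)\,\omega
&=p_{x*}\big([\Wq^{[m+n,m]}]\cdot p_s^*\alpha\cdot p_y^*\omega\big),
&&\omega\in H^*(X_m),\\
\wa_{n}(\alpha)\,\omega
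&=(-1)^np_{y*}\big([\Wq^{[m+n,m]}]\cdot p_s^*\alpha\cdot p_x^*\omega\big),
&&\omega\in H^*(X_{m+n}),\\
\wt\,\omega&=[\Wq_m]_*\,\omega,&&\omega\in H^*(X_m).
\end{align*}
The operator $\wa_n(\alpha)$ is zero on $H^*(X_m)$ for $m<n$. A class
$\gamma\in H^*(S)$ acts on $\Wfock$ by left multiplication by
$\rho^*\gamma$.
\end{definition}

Fix holomorphic coordinates $(u,v)$ on a neighborhood $O$ of a point of
$S$, centered at that point. Let $X_m^\circ\subset X_m$ be the open set
of pairs such that $\xi'\subset O$ and $u$ embeds $\xi'$ in $\C$. Such
a pair is uniquely of the form
\[
I_\xi=\big(F(u),\,v-R(u)\big),\qquad
I_{\xi'}=\big((u-a)F(u),\,v-R(u)\big),
\]
with $F$ monic of degree $m$ and $\deg R\le m$. The $2m+2$ coefficients
of $(a,F,R)$ are coordinates on $X_m^\circ$.

\begin{lemma}\label{lem_Q}
We have $\dim\Wq^{[m+n,m]}=2m+n+3$ and $\dim\Wq_m=2m+3$. The parts of
these sets where $x\in X^\circ_{m+n}$, respectively
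$x\in X^\circ_{m+1}$, are manifolds of these dimensions, on which $p_y$
is a submersion.
\end{lemma}

\begin{proof}
Consider the points of $\Wq^{[m+n,m]}$ with $r(x)=r$. Then $\pi(x)$
moves in a set of dimension $2r+2$, it leaves finitely many choices for
$s$ and $\pi(y)$, and $r(y)\ge r-1$. By \eqref{fiber}, these points
form a set of dimension at most
\[
(2r+2)+(m+n-r)+(m-r+1)=2m+n+3 .
\]
On $\Wq_m$ we have $r(y)=r$, and the same count gives $2m+3$.

For $x\in X_{m+n}^\circ$, the subschemes of $\xi'$ correspond to the
monic divisors of the polynomial defining $u(\xi')$. So the points of
$\Wq^{[m+n,m]}$ with $x\in X_{m+n}^\circ$ are given by
\begin{equation}\label{chart}
\begin{gathered}
x=\big(a,\,(u-b)^nF,\,R\big),\qquad s=\big(b,R(b)\big),\\
y=\big(a,\,F,\,R\bmod (u-a)F\big).
\end{gathered}
\end{equation}
Here $F$ is monic of degree $m$ and $\deg R\le m+n$, so $(a,b,F,R)$
runs over an open subset of $\C^{2m+n+3}$. The formula for $y$ is a
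submersion. For $\Wq_m$, put $n=1$ and $b=a$ in \eqref{chart} and
omit $s$.
\end{proof}

\subsection{\bf Stratum cycles}
A {\it type} is a sequence $\tau=(n_1,\dots,n_\ell;k)$ of integers with
$\ell\ge0$, $n_i>0$ and $k\ge0$. Its {\it length} is $\ell(\tau)=\ell$
and its {\it weight} is $m=k+\sum n_i$. Define
$Z_\tau\subset X_m\times S^{\ell+1}$ by
\[
Z_\tau=\Big\{(x,s_1,\dots,s_\ell,p)\ \Big|\
c(x)=\sum n_is_i+kp,\ \ \rho(x)=p\Big\}.
\]
Let $\Sigma_r\subset S^{\ell+1}$ be the set of tuples with exactly
$r+1$ distinct entries, so that $\dim\Sigma_r=2r+2$. Let $Z_\tau'$ be
the part of $Z_\tau$ over the open set $\Sigma_\ell$.

\begin{lemma}\label{lem_Z}
The set $Z_\tau$ has dimension $m+\ell+2$, and the closure of $Z'_\tau$
is its only component of this dimension.
\end{lemma}

\begin{proof}
By \eqref{fiber}, the fibers of $Z_\tau$ over $\Sigma_r$ are
irreducible of dimension $m-r$. So the part of $Z_\tau$ over $\Sigma_r$
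has dimension $m+r+2$. The part $Z'_\tau$ is irreducible, being proper
over an irreducible base with irreducible fibers of constant dimension.
\end{proof}

\subsection{\bf Action on the stratum cycles}
We regard $\Wq^{[m+n,m]}$ as a correspondence from $X_m$ to
$X_{m+n}\times S$. Exchanging $x$ and $y$ gives a correspondence
$\Wq^{[m,m+n]}$ from $X_{m+n}$ to $X_m\times S$.

\begin{proposition}\label{prop_action}
Let $\tau=(n_1,\dots,n_\ell;k)$ have weight $m$, and let $n>0$. Then
\begin{enumerate}
\item[(i)] $[\Wq^{[m+n,m]}]\circ[Z_\tau]=[Z_{(n,n_1,\dots,n_\ell;k)}]$;
\item[(ii)] $[\Wq_m]\circ[Z_\tau]=[Z_{(n_1,\dots,n_\ell;k+1)}]$;
\item[(iii)] $[\Wq^{[m-n,m]}]\circ[Z_\tau]
=(-1)^{n-1}n\sum_{i:\,n_i=n}[\Delta_i\times Z_{\tau\setminus i}]$
for $n\le m$.
\end{enumerate}
In {\rm (iii)}, the cycles lie in the space
$X_{m-n}\times S\times S^{\ell+1}$ of points $(y,s,s_1,\dots,s_\ell,p)$.
The type $\tau\setminus i$ is $\tau$ with $n_i$ deleted, $\Delta_i$ is
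the diagonal in the variables $(s,s_i)$, and $Z_{\tau\setminus i}$ uses
the other variables.
\end{proposition}

\begin{proof}
(i) and (ii). Let $Z_\sigma$ be the set on the right. The left side is
supported on $Z_\sigma$. Its dimension is $m+n+\ell+3$ in (i) and
$m+\ell+3$ in (ii), which is $\dim Z_\sigma$ in both cases. By
Lemma~\ref{lem_Z} it is a multiple of $[Z_\sigma]$. We compute the
multiple over the open set where $x$ lies in $X^\circ_{m+n}$,
respectively $X^\circ_{m+1}$. This set meets $Z'_\sigma$, as we see by
taking subschemes of the curve $v=0$. Over it the intersection is
generically transversal, since $p_y$ is a submersion, and it maps
bijectively to $Z_\sigma$ by \eqref{chart}. Hence the multiple is $1$.

(iii) The left side has dimension $d=m-n+\ell+3$ and is supported on
the set $W$ defined by
\[
c(y)+ns=\sum n_js_j+kp,\qquad \rho(y)=p .
\]
Over a tuple in $\Sigma_r$, the point $s$ must be one of the entries,
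its choice determines $\pi(y)$, and $r(y)\ge r-1$. By \eqref{fiber},
the part of $W$ over $\Sigma_r$ has dimension at most
\[
(2r+2)+(m-n)-(r-1)=m-n+r+3\le d .
\]
Dimension $d$ requires $r=\ell$ and $r(y)=\ell-1$, that is, $s=s_i$ for
some $i$ with $n_i=n$. So the left side is a combination of the cycles
on the right.

To find the $i$-th coefficient, take disjoint nonempty open sets
$U,V\subset S$. Work over the open set where $s$ and $s_i$ lie in $U$,
while $p$, the other $s_j$ and the support of $y$ lie in $V$. The
intermediate point $x\in X_m$ then lies in the open subset
$U^{[n]}\times V^{[m-n,m-n+1]}$. Write $x=(\zeta,z)$ accordingly, and
put
\[
N=\{(\zeta,s)\in S^{[n]}\times S\mid\zeta\in M_n(s)\}.
\]
Here $\Wq^{[m-n,m]}$ is given by $(\zeta,s)\in N$ and $y=z$, so it is
the product of $N^\tr$ and a diagonal. Likewise $Z_\tau$ is the product
of $N$, in the variables $(\zeta,s_i)$, and $Z_{\tau\setminus i}$. The
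composite is therefore the restriction of
$([N^\tr]\circ[N])\times[Z_{\tau\setminus i}]$. The class
$[N^\tr]\circ[N]$ has dimension $2$ and is supported on the diagonal of
$S$, so it is $\kappa$ times the diagonal for some number $\kappa$.
Apply it to the class of a point $s$ and integrate over $S$. Since
$N\to S$ is locally trivial, we get
\[
\kappa=\int_{S^{[n]}}[M_n(S)]\cdot[M_n(s)]=(-1)^{n-1}n
\]
by (F3).
\end{proof}

\section{\bf The highest weight representation}\label{sect_main}

\subsection{\bf Decomposition of the diagonal}

\begin{proposition}\label{prop_span}
The images of the maps $[Z_\tau]_*$, for $\tau$ of weight $m$, span
$H^*(X_m)$.
\end{proposition}

\begin{proof}
We use only the types of weight $m$ with $n_1\ge\dots\ge n_\ell$. Each
$x\in X_m$ lies in the projection of exactly one $Z'_\tau$, and we call
$\tau$ the type of $x$. Its length is $r(x)$. As in Lemma~\ref{lem_Z},
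the fiber product $T_\tau=Z'_\tau\times_{\Sigma_\ell}Z'_\tau$ is
irreducible of dimension
\[
(2\ell+2)+2(m-\ell)=2m+2 .
\]
It maps with finite fibers onto the set of pairs
$(x,y)\in X_m\times X_m$ such that $\pi(x)=\pi(y)$ and $x$ has type
$\tau$. So the closure $C_\tau$ of this set is irreducible of dimension
$2m+2$.

The class $\Gamma_\tau=[Z_\tau]\circ[Z_\tau^\tr]$ also has dimension
$2(m+\ell+2)-(2\ell+2)=2m+2$. It is supported on pairs with
$\pi(x)=\pi(y)$ for which either $x$ has type $\tau$ or $r(x)<\ell$.
Over the open set $r(x)\ge\ell$, the intersection defining
$\Gamma_\tau$ is $T_\tau$, which has the expected dimension. Hence
\[
\Gamma_\tau=g_\tau[C_\tau]
+\sum_{\ell(\sigma)<\ell(\tau)}g_{\tau\sigma}[C_\sigma]
\qquad\text{with } g_\tau>0 .
\]
By induction on the length, every $[C_\tau]$ is a linear combination of
the $\Gamma_\sigma$. For $\tau=(1,\dots,1;0)$, the variety $C_\tau$ is
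the diagonal of $X_m$. So the identity of $H^*(X_m)$ is a linear
combination of the maps $[Z_\sigma]_*[Z_\sigma^\tr]_*$.
\end{proof}

\subsection{\bf Proof of the main theorem}

\begin{definition}
Let $\mathbb F$ be the free supercommutative algebra on
$\bigoplus_{n>0}H^*(S)$, and let $e_n(\alpha)$ be the copy of $\alpha$
in the $n$-th summand. Let $\partial_n(\alpha)$ be the derivation of
$\mathbb F$, of the same parity as $\alpha$, that sends $e_j(\beta)$ to
$\delta_{n,j}\int_S\alpha\beta$. On
\[
\mathbb V=\mathbb F\otimes H^*(S)[t],
\]
let $\wa_{-n}(\alpha)$, $\wa_n(\alpha)$ and $\wt$ act as $e_n(\alpha)$,
$-n\,\partial_n(\alpha)$ and $t$ respectively, for $n>0$. Let
$\gamma\in H^*(S)$ send $f\otimes\beta t^k$ to
$(-1)^{|\gamma||f|}f\otimes\gamma\beta t^k$.
\end{definition}

By the Leibniz rule, $\mathbb V$ is a representation of $\Wlie$. It is
generated by the vector $1\otimes1_S$, which is killed by
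$\wa_n(\alpha)$ for all $n>0$. So Theorem~\ref{int_thm} is contained in
the following statement.

\begin{theorem}\label{thm_main}
There is a linear isomorphism $\Phi\colon\mathbb V\to\Wfock$ that sends
$1\otimes1_S$ to $\vac$ and commutes with all $\wa_n(\alpha)$, with
$\wt$, and with the action of $H^*(S)$.
\end{theorem}

\begin{proof}
For $\tau=(n_1,\dots,n_\ell;k)$, put
\[
\Phi\big(e_{n_1}(\alpha_1)\cdots e_{n_\ell}(\alpha_\ell)\otimes\beta t^k\big)
=[Z_\tau]_*(\alpha_1\otimes\dots\otimes\alpha_\ell\otimes\beta).
\]
This is well defined, because permuting the $n_i$ changes $Z_\tau$ only
by the same permutation of the $s_i$. The set $Z_{(\emptyset;0)}$ is
the diagonal of $X_0=S$, so $\Phi(1\otimes1_S)=\vac$. Since $\rho(x)=p$
on $Z_\tau$, the projection formula shows that $\Phi$ commutes with
$H^*(S)$.

Let $n>0$. Parts (i) and (ii) of Proposition~\ref{prop_action} say that
$\Phi$ commutes with $\wa_{-n}(\alpha)$ and $\wt$. By part (iii),
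$\wa_n(\alpha)$ sends the class displayed above to
\[
-n\sum_{i:\,n_i=n}\epsilon_i\Big(\int_S\alpha\alpha_i\Big)\,
[Z_{\tau\setminus i}]_*(\alpha_1\otimes\dots\otimes\widehat{\alpha_i}
\otimes\dots\otimes\alpha_\ell\otimes\beta),
\]
where $\epsilon_i=(-1)^{|\alpha_i|(|\alpha_1|+\dots+|\alpha_{i-1}|)}$.
This is the rule for $-n\,\partial_n(\alpha)$, so $\Phi$ commutes with
$\wa_n(\alpha)$ as well.

The map $\Phi$ is surjective by Proposition~\ref{prop_span}. Suppose
that its kernel is nonzero, and take $w\ne0$ in it of least degree in
the generators of $\mathbb F$. The kernel is stable under the
$\partial_n(\alpha)$, so these all kill $w$. By Poincar\'e duality they
include all the partial derivatives, so $w\in1\otimes H^*(S)[t]$.
Different powers of $t$ map to different summands of $\Wfock$, so
$\Phi(1\otimes\beta t^k)=0$ for some $k$ and some $\beta\ne0$. But
$\Phi(1\otimes\beta t^k)=[M]\cdot\rho^*\beta$, where
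$M=\bigcup_pM_{k,k+1}(p)\subset X_k$. For an ample class $h$ on $X_k$,
\[
\rho_*\big(h^k\cdot[M]\cdot\rho^*\beta\big)
=\Big(\int_{M_{k,k+1}(p)}h^k\Big)\beta\ne0 .
\]
This contradiction shows that $\Phi$ is injective.
\end{proof}

In particular, we recover the additive basis of \cite{LQ}. Fix a
homogeneous basis $\mathcal B$ of $H^*(S)$. Then $\Wfock$ has the basis
\[
\wt^{\,k}\,\wa_{-n_1}(\alpha_1)\cdots\wa_{-n_\ell}(\alpha_\ell)\,\beta\vac ,
\]
where $k\ge0$, $\beta\in\mathcal B$, and the pairs $(n_i,\alpha_i)$
form a finite multiset in $\Z_{>0}\times\mathcal B$ in which no pair
with $|\alpha_i|$ odd is repeated. By Lemma~\ref{lem_Z}, this class
lies on $X_{k+\sum n_i}$ and has degree
$|\beta|+2k+\sum(2n_i-2+|\alpha_i|)$. Counting these classes proves
Cheah's formula \eqref{cheah}.

\begin{example}
The variety $X_1$ is the blowup $\pi\colon X_1\to S\times S$ of the
diagonal. Let $E$ be the exceptional divisor. The two types of weight
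$1$ give $Z_{(1;0)}$, the graph of $\pi$, and
$Z_{(\emptyset;1)}\cong E$. The triangular system in the proof of
Proposition~\ref{prop_span} reads
\[
\Gamma_{(\emptyset;1)}=[E\times_SE],\qquad
\Gamma_{(1;0)}=[\Delta_{X_1}]+[E\times_SE].
\]
The basis above is the usual one for a blowup:
$\wa_{-1}(\alpha)\beta\vac=\pi^*(\alpha\otimes\beta)$ and
$\wt\,\beta\vac=[E]\cdot\rho^*\beta$.
\end{example}

\end{document}
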